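# Long-time existence and convergence for the modified Ricci-harmonic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ricci-harmonic flow of $\mathrm H$-structures, modified by the term $\beta|T|^2g$, where $T$ is the intrinsic torsion. For $\mathrm H=\mathrm{SU}(2)$ and $\beta\ge 5/6$, we prove that the flow exists for all time, from every initial structure on every closed $4$-manifold. This fails for $\beta<2/3$. When $\beta>5/6$ and $b^+\ge3$, each solution either converges exponentially to a smooth hyperkähler structure or has diameter at least $c\sqrt t$ at all times. Convergence holds whenever the torsion is small relative to the logarithmic Sobolev constant, with no assumption on curvature or volume. For every closed $\mathrm H\subset\mathrm{SO}(n)$ and large $\beta$, we show that a singularity forces the $\mathfrak h$-valued part of the curvature to blow up.

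## 1. Introduction

Let $M^n$ be a closed connected oriented manifold, and let $\xi$ be a tensorial $\mathrm H$-structure on $M$, with $\mathrm H\subset\mathrm{SO}(n)$ closed. Write $g$ for its metric and $T$ for its intrinsic torsion. The purpose of flowing $\xi$ is to reach a torsion-free structure. One therefore wants a flow that exists for all time from arbitrary data, together with a simple test for convergence.

Fadel, Fowdar, Loubeau, Moreno and Sá Earp [FFLMS] established short-time existence, Shi-type estimates and a continuation criterion for a family of modified Ricci-harmonic flows; see also [Dwi]. We consider the members
$$\partial_t\xi=\big(-\mathrm{Ric}+\beta|T|^2g+\operatorname{div}T\big)\diamond\xi,\qquad\beta\in\mathbb R,\tag{1.1}$$
which have $\hat\lambda=\beta$ and $\lambda=n\beta$ in their notation. For $\beta=0$, this flow inherits the singularities of the Ricci flow and those of the harmonic flow [FLMS]. Fowdar and Sá Earp [FS] raised the problem of choosing the lower-order terms of an $\mathrm{SU}(2)$-flow so as to obtain long-time existence and convergence.

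The global results for related flows generally assume closeness to a torsion-free structure [WW, LW], symmetry [HWY], or integrable complex structures [Cao, BS]. Our existence results need none of these. We state the results in the order of their proofs.

Let $\mathcal K(\mathfrak h)$ be the space of algebraic curvature tensors with values in $\mathfrak h$, and let $\mathrm{Rm}^{\mathfrak h}$ be the orthogonal projection of $\mathrm{Rm}$ onto it.

**Theorem A** (Theorem 2.4). *For every closed $\mathrm H\subset\mathrm{SO}(n)$ there is $\beta_{\mathrm H}$ such that, for $\beta\ge\beta_{\mathrm H}$, the flow (1.1) continues as long as $\mathrm{Rm}^{\mathfrak h}$ is bounded. If $\mathcal K(\mathfrak h)=0$, every solution exists for all time and satisfies $|\mathrm{Rm}|+|\nabla T|+|T|^2\le C/t$.*

The use of a large coupling constant is modelled on Müller's work on Ricci flow coupled with harmonic map flow [Mül]. Our main theorem concerns $\mathrm{SU}(2)$, for which $\mathrm{Rm}^{\mathfrak h}$ is the anti-self-dual Weyl tensor $W^-$.

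**Theorem B** (Theorem 4.4 and Example 3.3). *Let $\beta\ge5/6$. For every $\mathrm{SU}(2)$-structure on a closed $4$-manifold, the solution of (1.1) is smooth on $[0,\infty)$, and $\sup_M|T|$ is non-increasing. If $\beta>5/6$, then*
$$|T|^2\le\frac{3}{(6\beta-5)\,t},\qquad |R|+|W^+|\le\frac{C(\beta)}t .$$
*For every $\beta<2/3$ there is a solution with a finite-time singularity.*

Since $W^-$ does not act on the torsion, the maximum principle controls everything except the bubbling of gravitational instantons. Fine and Yao [FY] excluded such bubbles in the hypersymplectic flow, assuming bounded torsion. They used the holomorphic spheres in the bubble and the fixed cohomology classes of the triple.

Our forms are not closed, so there are no such classes. Instead we follow the spheres backwards in time as minimal surfaces, in the spirit of Hamilton [Ham]. Their Gauss maps have degree zero, and this bounds the logarithmic derivative of their area. For the Ricci flow itself, extension in dimension four under a scalar curvature bound is the subject of the recent preprint [OAI], which we do not use.

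Let $\bar\mu$ be the volume measure normalised to mass one. Let $\ell(g)$ be the least number such that $\operatorname{Ent}_{\bar\mu}(v^2)\le\ell(g)^2\int|\nabla v|^2d\bar\mu$ for all smooth functions $v$. It scales as a length.

**Theorem C** (Theorem 5.1). *For $\beta\ge5/6$ there is $\varepsilon(\beta)>0$ with the following property. If $b^+(M)\ge3$ and an $\mathrm{SU}(2)$-structure satisfies $\ell(g)\sup|T|\le\varepsilon$, then its flow converges exponentially in $C^\infty$ to a hyperkähler structure on $M$.*

The condition on $b^+$ is necessary for the limit to exist. No bound on curvature, injectivity radius or volume is assumed, and yet no orbifold point forms at infinite time.

**Theorem D** (Theorem 5.2). *For $\beta>5/6$ there is $c(\beta)>0$ such that, if $b^+(M)\ge3$, every $\mathrm{SU}(2)$-solution of (1.1) satisfies exactly one of the following:*

1. *it converges exponentially in $C^\infty$ to a hyperkähler structure;*
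2. *$\operatorname{diam}g(t)\ge c\sqrt t$ for all $t>0$.*

Both cases occur on $T^4$, and the rate $\sqrt t$ is optimal (Example 3.4). We do not decide long-time existence for $2/3\le\beta<5/6$. For $\mathrm{SU}(m)$ with $m\ge3$, $\mathrm G_2$ and $\mathrm{Spin}(7)$, we obtain only Theorem A.

Section 2 treats general $\mathrm H$. Section 3 derives the a priori estimates for $\mathrm{SU}(2)$, Section 4 excludes bubbling, and Section 5 proves convergence.

**Notation and conventions.** We use the conventions of [FFLMS]. Thus $\Delta=\nabla_k\nabla_k$, $|T|^2=T_{l,ij}T_{l,ij}$, $\mathfrak m=\mathfrak h^\perp$, and $*$ denotes a contraction with coefficients built from $\xi$. The scalar curvature is $R$, and
$$u=\beta|T|^2,\qquad S=-\mathrm{Ric}+ug,\qquad\partial_tg=2S .$$
For a probability measure $\rho$, we write $\operatorname{Ent}_\rho(w)=\int w\log w\,d\rho-\int w\,d\rho\,\log\int w\,d\rho$. Constants $c,C>0$ depend only on $\mathrm H$ and $\beta$.

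Put $\Lambda=(|\mathrm{Rm}|^2+|\nabla T|^2+|T|^4)^{1/2}$. We use the following from [FFLMS, Theorems 4.2, 5.2 and 5.4].

- **(F1)** There is a unique maximal solution on $[0,t_{\max})$. If $t_{\max}<\infty$, then $\Lambda$ is unbounded.
- **(F2)** If $\Lambda\le K$ on $[t-K^{-1},t]$, then $|\nabla^k\mathrm{Rm}|+|\nabla^{k+1}T|\le C_kK^{1+k/2}$ at time $t$.

By *interpolation* we mean the inequality $\sup|\nabla\sigma|^2\le C\sup|\sigma|\sup|\nabla^2\sigma|$ for tensors, obtained by restriction to geodesics.

## 2. Torsion and curvature of $\mathrm H$-structures

We first show that, for large $\beta$, the tensor $\mathrm{Rm}^{\mathfrak h}$ controls the torsion and the rest of the curvature.

### 2.1. Evolution of the torsion

The Bianchi-type identity [FFLMS, Proposition 3.3] expresses $\pi_{\mathfrak m}\mathrm{Rm}$ linearly in $\nabla T$ and $T*T$. The kernel of $\pi_{\mathfrak m}$ on algebraic curvature tensors is $\mathcal K(\mathfrak h)$, so
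$$|\mathrm{Rm}-\mathrm{Rm}^{\mathfrak h}|\le C(|\nabla T|+|T|^2),\tag{2.1}$$
with $C$ independent of $\beta$.

**Lemma 2.1.** *There is $C_{\mathrm H}\ge1$, independent of $\beta$, such that*
$$(\partial_t-\Delta)|T|^2\le-\tfrac32|\nabla T|^2+C_{\mathrm H}|\mathrm{Rm}^{\mathfrak h}||T|^2+(C_{\mathrm H}-2\beta)|T|^4+C_{\mathrm H}|\beta||T|\,\big|\nabla|T|^2\big| .$$

*Proof.* By [FFLMS, Theorem 3.20],
$$\partial_tT_l=\Delta T_l+\mathrm{Rm}*T+\nabla T*T+T*T*T+2uT_l-\pi_{\mathfrak m}(du\wedge e^l),$$
where the starred terms do not involve $\beta$. The three inverse metrics in $|T|^2$ contribute $-6u|T|^2+\mathrm{Ric}*T*T$. Now apply (2.1) and Young's inequality. ∎

### 2.2. A Bernstein-type estimate

**Lemma 2.2.** *Let $\Phi$ be a time-dependent section of a Euclidean bundle with metric connection $D$. Suppose that on $[t_0,t_0+s]$, with $s\le\delta^{-2}$, we have $|T|\le\delta$, $|\Phi|\le C(|\nabla T|+\delta^2)$, and*
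$$\begin{aligned}(\partial_t-\Delta)|T|^2&\le-|\nabla T|^2+C\delta^4,\\(\partial_t-\Delta)|\Phi|^2&\le-2|D\Phi|^2+C|\Phi|\big(\delta|D\Phi|+|\nabla T|^2+\delta^4\big).\end{aligned}$$
*Then $|\Phi|\le C'\delta s^{-1/2}$ at time $t_0+s$, where $C'$ depends only on $C$.*

*Proof.* Rescale and translate so that $\delta=1$ and $t_0=0$. Put $\psi=(1+t|\Phi|^2)^{1/2}$. By Kato's inequality we may define $q=(t|D\Phi|^2-|\nabla\psi|^2)^{1/2}$. We have $\sqrt t|\Phi|\le\psi$ and $\sqrt t|D\Phi|\le q+|\nabla\psi|$. Hence, for $t\le1$,
$$\begin{aligned}(\partial_t-\Delta)\psi&=\frac{|\Phi|^2+t(\partial_t-\Delta)|\Phi|^2}{2\psi}+\frac{|\nabla\psi|^2}\psi\\&\le-\frac{q^2}\psi+C_1\big(q+|\nabla\psi|+|\nabla T|^2+1\big)\\&\le C_2\big(|\nabla\psi|+\psi+|\nabla T|^2\big).\end{aligned}$$
Let $G=\psi+(C_2+1)|T|^2$. Since $|\nabla\psi|\le|\nabla G|+2(C_2+1)|\nabla T|$ and $G\ge1$, we get $(\partial_t-\Delta)G\le C_2|\nabla G|+C_3G$. Initially $G\le C_2+2$, so the maximum principle bounds $G$. ∎

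**Corollary 2.3.** *For any $\beta$, if $|T|\le\delta$ and $|\mathrm{Rm}^{\mathfrak h}|\le\delta^2$ on $[t-\delta^{-2},t]$, then $\Lambda\le C\delta^2$ at time $t$.*

*Proof.* Let $\Phi=(\mathrm{Rm},\nabla T)$. The evolution equations of [FFLMS, §5.1] give
$$(\partial_t-\Delta)\Phi=T*\nabla\Phi+\Phi*\Phi+T*T*\Phi+T*T*T*T.$$
By (2.1) and Lemma 2.1, the hypotheses of Lemma 2.2 hold. ∎

**Theorem 2.4.** *Let $\beta\ge\beta_{\mathrm H}:=C_{\mathrm H}$. Then, at each time $t>0$,*
$$|T|^2\le\frac1\beta\Big(\frac1t+C_{\mathrm H}\sup_{M\times[0,t]}|\mathrm{Rm}^{\mathfrak h}|\Big).$$
*If $t_{\max}<\infty$, then $\mathrm{Rm}^{\mathfrak h}$ is unbounded. If $\mathcal K(\mathfrak h)=0$, then $t_{\max}=\infty$ and $\Lambda\le C/t$.*

*Proof.* The function $(t^{-1}+C_{\mathrm H}K)/\beta$ is a supersolution of $y'=C_{\mathrm H}Ky-\beta y^2$. The estimate therefore follows from Lemma 2.1 and the maximum principle. Corollary 2.3 and (F1) give the other assertions; for the last one, take $\delta^2=2/t$. ∎

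**Remark 2.5.** The condition $\mathcal K(\mathfrak h)=0$ holds for all finite groups, and so for parallelisations. By Simons' theorem [Sim1], it also holds for every connected simple irreducible $\mathrm H$ that is neither transitive on the sphere nor the isotropy group of a symmetric space.

## 3. The flow of $\mathrm{SU}(2)$-structures

From now on $n=4$ and $\mathrm H=\mathrm{SU}(2)$. We regard the torsion as a connection form, and estimate it together with the self-dual part of its curvature.

### 3.1. The torsion as a connection form

The structure is a frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^2_+=\Lambda^2_{\mathfrak m}$, pointwise of the form $e^{12}+e^{34}$, $e^{13}+e^{42}$, $e^{14}+e^{23}$. For $v\in\mathbb R^3$ put $\omega_v=\sum v_i\omega_i$.

In this frame the Levi-Civita connection of $\Lambda^2_+$ is $D=d+a\times$, where $a=(a^1,a^2,a^3)$ is an $\mathbb R^3$-valued $1$-form. The skew endomorphism $\frac12\omega_v$ has norm $|v|$ and acts on $\Lambda^2_+$ as $\pm v\times$. Hence
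$$T_l=\pm\tfrac12\omega_{a_l},\qquad|T|=|a|.$$
We let $\nabla$ act on each $a^i$ separately, and extend $D$ to tensors as $\nabla+a\times$.

The curvature of $D$ is
$$F_{kl}=\nabla_ka_l-\nabla_la_k+B_{kl},\qquad B_{kl}=a_k\times a_l .$$
If $\mathcal R$ is the curvature operator, then $\langle v,F\rangle=\pm\mathcal R(\omega_v)$. So $F^+$ is equivalent to $(R,W^+)$, and $F^-$ to the trace-free Ricci tensor. One integration by parts gives, for any tensor $\sigma$,
$$\Big|\int F*\sigma*\sigma\Big|\le C\int\big(|a||\sigma||\nabla\sigma|+|a|^2|\sigma|^2\big).\tag{3.1}$$

Finally, $d\omega_1=a^3\wedge\omega_2-a^2\wedge\omega_3$. This vanishes exactly when $J_2a^2+J_3a^3=0$, where $J_i$ is the almost complex structure of $\omega_i$. The three cyclic conditions force $a=0$. Therefore
$$|a|\le C\sum_i|d\omega_i|.\tag{3.2}$$

### 3.2. A priori estimates

**Proposition 3.1.** *For every $\beta$,*
$$\tfrac12(\partial_t-\Delta)|a|^2=-\big|\nabla a+\tfrac32B\big|^2+\tfrac54|B|^2-\beta|a|^4+\langle\theta,a\rangle,\tag{3.3}$$
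*where $\theta^i=\pm J_i\,du$. If $\beta\ge5/6$, then $\sup|T|$ is non-increasing. If $\beta>5/6$, then $|T|^2\le3/((6\beta-5)t)$.*

*Proof.* Use a moving frame in which the $\omega_i(t)$ have constant coefficients. In it, the variation formula [FFLMS, Proposition 3.10] reads
$$\partial_tT_l=\pi_{\mathfrak m}(\nabla_l\operatorname{div}T-\Lambda\nabla S_l),\qquad(\Lambda\nabla S_l)_{ij}=\nabla_iS_{jl}-\nabla_jS_{il}.$$
The bundle $\Lambda^2_+$ is parallel, so the second Bianchi identity turns the Ricci term into the divergence of $F$. With $\phi=\nabla_ka_k$, we obtain
$$\partial_ta_l=D_kF_{kl}+D_l\phi+\theta_l .\tag{3.4}$$
Expand $F$ and use $\nabla_k\nabla_la_k=\nabla_l\phi+\mathrm{Ric}_{lk}a_k$. The terms containing $\phi$ cancel, and
$$\partial_ta_l=\Delta a_l-\mathrm{Ric}_{lk}a_k+a_k\times\nabla_ka_l+a_k\times F_{kl}+\theta_l .\tag{3.5}$$
Pair this with $a_l$ and use $\partial_tg^{-1}=2\,\mathrm{Ric}-2ug^{-1}$. The Ricci terms cancel, leaving
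$$\tfrac12(\partial_t-\Delta)|a|^2=-|\nabla a|^2-3\langle\nabla_ka_l,B_{kl}\rangle-|B|^2-\beta|a|^4+\langle\theta,a\rangle,$$
where $|B|^2=\sum_{k,l}|B_{kl}|^2$. Completing the square gives (3.3).

The Gram matrix $\langle a_k,a_l\rangle$ has rank at most three, so
$$|B|^2=|a|^4-\sum_{k,l}\langle a_k,a_l\rangle^2\le\tfrac23|a|^4 .$$
At a spatial maximum of $|a|$ we have $\theta=0$. The maximum principle therefore compares $\sup|a|^2$ with solutions of $y'=-(2\beta-\frac53)y^2$. ∎

Since $|\theta|\le C|a||\nabla a|$, formula (3.3) also gives, for every $\beta$,
$$(\partial_t-\Delta)|a|^2\le-\tfrac32|\nabla a|^2+C|a|^4 .\tag{3.6}$$

Set
$$\eta(t)=\sup_M\big(|a|^2+|F^+|\big).$$

**Proposition 3.2.** *For every $\beta$, if $|a|\le\delta$ on $[t-s,t]$ with $s\le\delta^{-2}$, then $\eta(t)\le C\delta s^{-1/2}$. In particular, $\eta\le C/t$ when $\beta>5/6$.*

*Proof.* Let $\Phi=(\phi,F^+)$. Write $\mathcal O$ for any term bounded by $C(|a||D\Phi|+|\nabla a|^2+|a|^4)$. Since $d_DF=0$, equation (3.4) becomes
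$$\partial_ta=-2d_D^*F^++D\phi+\theta .$$
Thus $a*\partial_ta=\mathcal O$. By (3.5), it follows that
$$\Delta u=2\beta\big(|\nabla a|^2+\langle a,\Delta a\rangle\big)=\mathcal O .$$

The tensors $d_D^*\theta$ and $(d_D\theta)^+$ take values in trivial representations of $\mathrm{SU}(2)$. The trace-free symmetric $2$-tensors contain no trivial summand. So the Hessian of $u$ enters these two tensors only through $\Delta u$, and both are $\mathcal O$.

When we differentiate $\Phi$ in time, the variation of the metric contributes $S*F$, $S*\nabla a$ and $(2\operatorname{div}S-d\operatorname{tr}S)*a$. These are $\mathcal O$, because $2\operatorname{div}S-d\operatorname{tr}S=-2\,du$. Using $d_D^*d_D^*F=0$ and the Weitzenböck formula on self-dual forms, which involves only $R$, $W^+$ and $F^+$, we find
$$\begin{aligned}\partial_t\phi&=-d_D^*\partial_ta+\mathcal O=D_kD_k\phi+\mathcal O,\\ \partial_tF^+&=(d_D\partial_ta)^++\mathcal O=D_kD_kF^++\mathcal O .\end{aligned}$$
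Together with (3.6) and $\big||\nabla T|-|\nabla a|\big|\le C|a|^2$, this verifies the hypotheses of Lemma 2.2. The last assertion follows from Proposition 3.1. ∎

### 3.3. Two examples

**Example 3.3** (Hopf surfaces). Let $\sigma_i$ be a left-invariant orthonormal coframe of the unit sphere $S^3$. On $S^1\times S^3$ take
$$\omega_i=hr\,dx\wedge\sigma_i+r^2\sigma_j\wedge\sigma_k,$$
with $(i,j,k)$ cyclic and $h,r>0$ constant in space. Then $a^i=\pm\sigma_i$, so $\operatorname{div}T=0$ and $|T|^2=3r^{-2}$. The flow reduces to $(r^2)'=6\beta-4$ and $h'=3\beta h r^{-2}$. It becomes singular in finite time exactly when $\beta<2/3$.

**Example 3.4** (Twisted tori). On $\mathbb R^4/2\pi\mathbb Z^4$ with metric $L^2\sum dx_i^2$, rotate the parallel pair $(\omega_2,\omega_3)$ through the angle $x_1$. Then $\operatorname{div}T=0$ and $|T|=L^{-1}$, so $L^2=L(0)^2+2\beta t$. Thus the rate $1/t$ for $|T|^2$ in Theorem B and the rate $\sqrt t$ in Theorem D are attained.

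## 4. Long-time existence

It remains to bound the full curvature. We allow an infinite time interval, since this is needed in Section 5.

### 4.1. Entropy and non-collapsing

Let $V(t)$ be the volume, and define
$$\mathsf m(t,\tau)=\inf\Big\{\tau\int\big(4|\nabla v|^2+Rv^2\big)d\bar\mu-\operatorname{Ent}_{\bar\mu}(v^2)\ :\ \int v^2d\bar\mu=1\Big\}.$$
Perelman's entropy [Per] is $\mathsf m+\log V-2\log(4\pi\tau)-4$. Along a flow $\partial_tg=-2\,\mathrm{Ric}+E$ with $\tau'=-1$, it decreases at rate at most $\frac\tau8\sup|E|^2$ [Che, §3]. Here $E=2ug$. So, if $|a|\le\delta$ on $[s,t]$ and $\tilde\tau=\tau+t-s$, then
$$\mathsf m(t,\tau)\ge\mathsf m(s,\tilde\tau)-2\log\frac{\tilde\tau}\tau-\log\frac{V(t)}{V(s)}-C\delta^4\tilde\tau^2 .\tag{4.1}$$
By (3.1),
$$\Big|\int Rv^2\Big|\le\int|\nabla v|^2+C\delta^2\int v^2,\qquad|(\log V)'|\le C\delta^2 .\tag{4.2}$$

We use two standard implications; see [BGL, Chapter 6]. First, the inequalities
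$$\operatorname{Ent}_{\bar\mu}(v^2)\le5\tau\int|\nabla v|^2d\bar\mu+(N-2\log\tau)\int v^2d\bar\mu,\qquad0<\tau\le1,\tag{4.3}$$
imply the Sobolev inequality
$$\Big(\int v^4d\bar\mu\Big)^{1/2}\le C(N)\int\big(|\nabla v|^2+v^2\big)d\bar\mu .$$
Second, this Sobolev inequality implies $\bar\mu(B(x,r))\ge c(N)r^4$ for $r\le1$.

### 4.2. Minimal spheres of degree zero

Let $\Sigma\subset M$ be an oriented surface. Choose a positive orthonormal frame in which $e_1,e_2$ is a positive frame of $\Sigma$. The *Gauss map* $\nu:\Sigma\to S^2$ is defined by $\omega_\nu=e^{12}+e^{34}$. We call an embedded minimal sphere *admissible* if its Gauss map has degree zero.

**Lemma 4.1.** *Every admissible sphere satisfies*
$$\int_\Sigma|d\nu|^2\le C\int_\Sigma|a|^2.\tag{4.4}$$
*There is $C_0=C_0(\beta)$ such that every smooth family of spheres $\Sigma_t$, admissible for $\xi(t)$, satisfies*
$$\Big|\frac d{dt}\operatorname{Area}_{g(t)}\Sigma_t\Big|\le C_0\,\eta(t)\operatorname{Area}_{g(t)}\Sigma_t .\tag{4.5}$$

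*Proof.* Let $h$ be the second fundamental form. In the basis $e^{13}+e^{42}$, $e^{14}+e^{23}$, the derivative $\nabla_k\omega_\nu$ has components
$$\big(h^4_{k1}+h^3_{k2},\ h^4_{k2}-h^3_{k1}\big).$$
Minimality therefore gives $D_2\nu=-\nu\times D_1\nu$, as in [ES]. Hence
$$|D\nu|^2=-2\langle\nu,D_1\nu\times D_2\nu\rangle=-2\langle\nu,\partial_1\nu\times\partial_2\nu\rangle+O\big(|a||d\nu|+|a|^2\big).$$
The first term on the right integrates to $-8\pi\deg\nu=0$. Young's inequality now gives (4.4).

By minimality, the derivative of the area is $\int_\Sigma(2u-\mathrm{Ric}_{11}-\mathrm{Ric}_{22})$. Writing $K_{ij}$ for the sectional curvatures, we have
$$\begin{aligned}\mathrm{Ric}_{11}+\mathrm{Ric}_{22}&=\tfrac12R+K_{12}-K_{34}\\&=\tfrac12R-\langle\mathcal R\omega_\nu,\omega_\nu\rangle+2\langle\mathcal R\omega_\nu,e^{12}\rangle\\&=\pm2\langle\nu,F_{12}\rangle+O(|F^+|).\end{aligned}$$
By Stokes' theorem and (4.4),
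$$\Big|\int_\Sigma\langle\nu,F\rangle\Big|\le C\int_\Sigma\big(|a||d\nu|+|a|^2\big)\le C\int_\Sigma|a|^2 .$$
This proves (4.5). ∎

### 4.3. Exclusion of bubbling

Let $Y$ be a complete hyperkähler $4$-manifold with Euclidean volume growth and square-integrable curvature. Then $Y$ is ALE [BKN]. By Kronheimer's classification [Kro], it is either flat $\mathbb R^4$ or diffeomorphic to the minimal resolution of a Kleinian singularity. We need three consequences.

- **(Y1)** If $Y$ is not flat, it contains a sphere that is holomorphic for one of its complex structures.
- **(Y2)** Every non-constant holomorphic map $S^2\to Y$ covers an embedded sphere of self-intersection $-2$. This follows from the adjunction formula, since the intersection form is negative definite.
- **(Y3)** The Jacobi operator of such a sphere is invertible. Indeed, its Jacobi fields are holomorphic sections of the normal bundle [Sim2], which has degree $-2$.

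**Proposition 4.2.** *Let $\xi(t)$ be a solution on $[0,t_\infty)$, with $t_\infty\le\infty$ and $\beta$ arbitrary. Suppose that $\eta$ is bounded and integrable. Suppose also that, for some $\kappa>0$, we have $\operatorname{Vol}B(x,r)\ge\kappa r^4$ for all $x$, all $t$ and all $r\le1$. Then $\mathrm{Rm}$ is bounded on $M\times[0,t_\infty)$.*

*Proof.* Suppose not, and choose $t_j\to t_\infty$ such that
$$K_j:=\max_M|\mathrm{Rm}|(\cdot,t_j)=\max_{M\times[0,t_j]}|\mathrm{Rm}|\longrightarrow\infty .$$
Fix $t_*\in(0,t_\infty)$.

*Step 1: limits at scale $K_j$.* Take any $s_j\in[t_*,t_j]$ and $x_j\in M$. Consider the rescaled solutions with metrics
$$g_j(\sigma)=K_j\,g(s_j+\sigma/K_j),\qquad\sigma\in[-3,0].$$
They satisfy $|\mathrm{Rm}|\le1$ and $\sup|T|\to0$. By Corollary 2.3 and (F2), all derivatives of $\mathrm{Rm}$ and $T$ are bounded for $\sigma\in[-1,0]$. By interpolation, all derivatives of $T$ tend to zero there. Since $\mathrm{Ric}$ is linear in $F$, the velocity of the flow also tends to zero with all its derivatives.

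The volume hypothesis bounds the injectivity radius from below. So a subsequence, pointed at $x_j$, converges smoothly and uniformly in $\sigma\in[-1,0]$ to a fixed complete hyperkähler manifold $Y$ with Euclidean volume growth.

Because $\eta$ is integrable, $V(t)$ is bounded. Because $\eta$ is bounded, $\int|W^+|^2$ is then bounded too. The signature formula bounds $\int|W^-|^2$, which is scale-invariant. Thus $Y$ has square-integrable curvature, and (Y1)–(Y3) apply.

Let $Z\subset Y$ be a holomorphic sphere. By (Y3) and the implicit function theorem, for large $j$ there is a unique $g_j(\sigma)$-minimal sphere $Z_j(\sigma)$ in a fixed $C^{2,\alpha}$-neighbourhood of $Z$. It depends smoothly on $\sigma\in[-1,0]$ and converges to $Z$. Its Gauss map is nearly constant, so it is admissible.

Let $m(t)\in(0,\infty]$ be the infimum of the areas of admissible spheres at time $t$. Take $s_j=t_j$, and let $x_j$ be a point of maximal curvature. Then $Y$ is not flat. After passing to a subsequence, (Y1) gives a constant $A$ with
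$$m(t_j)\le A/K_j .\tag{4.6}$$
Put $A'=A\exp\big(C_0\int_0^{t_\infty}\eta\big)$.

*Step 2: one step backwards.* We claim that, for large $j$, every $s\in[t_*,t_j]$ with $m(s)\le A'/K_j$ satisfies
$$m(s-K_j^{-1})\le m(s)\exp\Big(C_0\int_{s-1/K_j}^s\eta\Big).\tag{4.7}$$

Suppose that this fails at times $s_j$, along a subsequence. Choose spheres $\Sigma_j$, admissible at time $s_j$, with area at most $(1+1/j)\,m(s_j)$. We may take the area so close to $m(s_j)$ that (4.7) still fails with $\operatorname{Area}\Sigma_j$ in place of $m(s_j)$.

Parametrise $\Sigma_j$ by a conformal harmonic map $f_j:\mathbb C\cup\{\infty\}\to(M,g_j(0))$. After translating and dilating $\mathbb C$, we have $|df_j|\le|df_j(0)|=1$ in the Euclidean metric. Apply Step 1 with $x_j=f_j(0)$.

The rescaled areas of the $\Sigma_j$ are bounded. By the monotonicity formula for minimal surfaces, so are their diameters. Hence a subsequence of the $f_j$ converges smoothly on compact subsets of $\mathbb C$ to a non-constant weakly conformal harmonic map $f$, with finite energy and bounded image. It extends smoothly to $f:S^2\to Y$ [SU].

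By (4.4), $\int_{\Sigma_j}|d\nu|^2\to0$. So the Gauss map of $f$ is constant, and $f$ is holomorphic for the corresponding complex structure. By (Y2), it covers an embedded sphere $Z$ with some degree $k\ge1$. The spheres $Z_j(0)$ are admissible at time $s_j$, so
$$k\operatorname{Area}Z\le\liminf_j\operatorname{Area}_{g_j(0)}\Sigma_j\le\limsup_jK_j\,m(s_j)\le\operatorname{Area}Z .$$
Thus $k=1$, and no energy is lost at $\infty\in S^2$. By the $\varepsilon$-regularity theorem of [SU], the maps $f_j$ converge smoothly on all of $S^2$ to the embedding $f$.

Uniqueness now gives $\Sigma_j=Z_j(0)$ for large $j$. Integrating (4.5) along the family $Z_j(\sigma)$ yields (4.7) with $\operatorname{Area}\Sigma_j$ in place of $m(s_j)$. This contradicts the choice of $\Sigma_j$ and proves the claim.

*Step 3: conclusion.* Start from (4.6) and iterate (4.7). By the choice of $A'$, the hypothesis $m\le A'/K_j$ holds at every step. We reach a time $s\in[t_*-K_j^{-1},t_*]$ with $m(s)\le A'/K_j$. But the metrics $g(t)$, $t\in[0,t_*]$, form a compact family, so their closed minimal surfaces have a positive lower bound on area. This is a contradiction for large $j$. ∎

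**Theorem 4.3.** *For every $\beta\in\mathbb R$, the $\mathrm{SU}(2)$-flow (1.1) continues as long as $|T|$ is bounded.*

*Proof.* Suppose that $t_{\max}<\infty$ and that $|T|$ is bounded. By Proposition 3.2, $\eta$ is bounded. By (4.2), $V$ stays between positive constants.

Apply (4.1) with $s=0$, and then (4.2). This gives (4.3) on $[t_{\max}/2,t_{\max})$ with $N$ independent of $t$. Hence the volume hypothesis of Proposition 4.2 holds, and $\mathrm{Rm}$ is bounded. Corollary 2.3 then bounds $\Lambda$, which contradicts (F1). ∎

**Theorem 4.4.** *If $\beta\ge5/6$, every $\mathrm{SU}(2)$-solution of (1.1) exists on $[0,\infty)$ and satisfies the estimates of Theorem B.*

*Proof.* Combine Propositions 3.1 and 3.2 with Theorem 4.3. ∎

## 5. Convergence

### 5.1. Structures with small torsion

The hypothesis $b^+\ge3$ converts a spectral gap for functions into a spectral gap for the torsion. The resulting exponential decay preserves the gap for functions.

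**Theorem 5.1.** *Let $\beta\ge5/6$ and $b^+(M)\ge3$. There is $\varepsilon=\varepsilon(\beta)>0$ such that, if $\ell(g(0))\sup|T|(\cdot,0)\le\varepsilon$, then $\xi(t)$ converges exponentially in $C^\infty$ to a hyperkähler structure.*

*Proof.* Rescale so that $\ell(g(0))=1$. Then $|a|\le\varepsilon$ for all time, by Proposition 3.1. Let $\lambda(t)$ be the first positive eigenvalue of $-\Delta$ on functions. Linearising the logarithmic Sobolev inequality gives $\lambda(0)\ge2$. Let $[0,t_1)$ be the maximal interval on which $\lambda>1$. We decrease $\varepsilon$ below as needed.

*Step 1: a uniform Sobolev inequality.* Suppose that $\ell(g(s))^2\le20$. Let $t\in[s+20,s+40]$ and $\tau\le1$, so that $\tilde\tau\in[20,41]$. By (4.2), $\mathsf m(s,\tilde\tau)\ge-C\varepsilon^2$. Since $2\log41<8$, inequalities (4.1) and (4.2) give (4.3) at time $t$ with $N=8$.

If $t<t_1$, take $\tau=1$ and use Rothaus' lemma [BGL, §5.1],
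$$\operatorname{Ent}(v^2)\le\operatorname{Ent}\big((v-\bar v)^2\big)+2\operatorname{Var}(v),\tag{5.1}$$
where $\bar v$ is the mean of $v$. It gives $\ell(g(t))^2\le5+8+2<20$. By induction over $s=0,20,40,\dots$, inequality (4.3) holds with $N=8$ on $[20,t_1)$.

*Step 2: a spectral gap for the torsion.* Fix $t<t_1$, and let $\|\cdot\|$ be the $L^2$ norm. For $f:M\to\mathbb R^3$, the Weitzenböck formula for the self-dual form $\omega_f$, together with (3.1), gives
$$\|df\|^2\le C\|d\omega_f\|^2+C\varepsilon^2\|f\|^2 .$$
Since $\lambda>1$, it follows that
$$\|f\|\le C\|d\omega_f\|\qquad\text{whenever }\bar f=0.\tag{5.2}$$
So the map $\omega_f\mapsto\bar f\in\mathbb R^3$ is injective on closed self-dual forms. Since $b^+\ge3$, it is also surjective.

Consequently, for each $i$ there is $f$ with $\bar f=0$ and $d\omega_f=d\omega_i$. By (5.2),
$$\|d\omega_i\|^2=\langle\omega_f,d^*d\omega_i\rangle\le C\|d\omega_i\|\big(\|\nabla a\|+\varepsilon\|a\|\big).$$
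With (3.2), this gives $\|a\|\le C\|\nabla a\|$.

*Step 3: decay.* By (3.6), (3.1) and Step 2,
$$\frac d{dt}\int|a|^2d\bar\mu\le-\int|\nabla a|^2d\bar\mu+C\varepsilon^2\int|a|^2d\bar\mu\le-c\int|a|^2d\bar\mu .$$
Also $(\partial_t-\Delta)|a|^2\le C|a|^2$. Apply Moser iteration with the Sobolev inequality of Step 1, absorbing the variation of the measure by (4.2). For $21\le t<t_1$ this gives
$$\sup_M|a|^4(\cdot,t)\le C\sup_{[t-1,t]}\int|a|^4d\bar\mu .$$
Therefore
$$\delta(t):=\sup_M|a|\le C\varepsilon e^{-ct}\qquad\text{on }[0,t_1).\tag{5.3}$$

*Step 4: $t_1=\infty$.* The function $\lambda$ is locally Lipschitz. At almost every time, any corresponding eigenfunction $v$ with $\|v\|=1$ satisfies
$$\lambda'=\int\Big(-2S(\nabla v,\nabla v)+\operatorname{tr}S\,\big(|\nabla v|^2-\lambda v^2\big)\Big).$$
Bochner's formula and (3.1) give $\|\nabla^2v\|\le C\lambda$. Applying (3.1) again, we obtain $|\lambda'|\le C\delta\lambda^{3/2}$. By (5.3),
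$$\lambda^{-1/2}\le2^{-1/2}+C\varepsilon\le\tfrac34\qquad\text{on }[0,t_1).$$
Hence $t_1=\infty$.

*Step 5: smooth convergence.* By (5.3) and Proposition 3.2 with $s=1$, the function $\eta$ decays exponentially. The volume therefore tends to a positive limit, and Step 1 gives uniform non-collapsing. Proposition 4.2, with $t_\infty=\infty$, shows that $\mathrm{Rm}$ is bounded.

By Corollary 2.3 and (F2), all derivatives of $\mathrm{Rm}$ and $T$ are bounded. By interpolation and (5.3), every $\nabla^kT$ decays exponentially. So does every derivative of the velocity. Thus $\xi(t)$ converges exponentially in $C^\infty$ to a torsion-free $\mathrm{SU}(2)$-structure. ∎

### 5.2. Convergence or expansion

**Theorem 5.2.** *Let $\beta>5/6$ and $b^+(M)\ge3$. There is $c=c(\beta)>0$ such that, if $\operatorname{diam}g(t)<c\sqrt t$ at one time $t$, then the flow converges exponentially in $C^\infty$ to a hyperkähler structure.*

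*Proof.* Put $L=\operatorname{diam}g(t)$ and $s=t-L^2$. We take $c\le1/2$, so that $s\ge t/2$. It suffices to prove
$$\ell(g(s))\le CL .\tag{5.4}$$
Indeed, Proposition 3.1 then gives $\ell(g(s))\sup|T|(\cdot,s)\le Cc$, and Theorem 5.1 applies for small $c$.

To prove (5.4), we compare the volume measure with a mixture of heat kernel measures. For logarithmic Sobolev inequalities of mixtures, compare [CCN].

Let $P$ be the solution operator of the heat equation from time $s$ to time $t$. Since $\partial_tg+2\,\mathrm{Ric}=2ug\ge0$, the metrics form a super Ricci flow, and $|\nabla Pv|\le P|\nabla v|$. This implies the local Poincaré and logarithmic Sobolev inequalities and Wang's Harnack inequality [Wan, KS]:
$$\begin{aligned}P(v^2)-(Pv)^2&\le2L^2\,P|\nabla v|^2,\\P(v^2\log v^2)-P(v^2)\log P(v^2)&\le4L^2\,P|\nabla v|^2,\\(Pv)^2(x)&\le\sqrt e\,P(v^2)(y)\qquad\text{for all }x,y\in M .\end{aligned}\tag{5.5}$$
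In the last line we used $d_t(x,y)^2/(2(t-s))\le\frac12$.

Define a probability measure $\rho$ by $\int v\,d\rho=\int Pv\,d\bar\mu_t$. By Proposition 3.2, $|\operatorname{tr}S|\le C/t$ on $[s,t]$. Integrating the heat equation therefore gives
$$C^{-1}\bar\mu_s\le\rho\le C\bar\mu_s.\tag{5.6}$$

Average the last inequality of (5.5) over $y$. This shows that $P:L^2(\rho)\to L^\infty$ has norm at most $e^{1/4}$. Thus the kernel $p(x,\cdot)$ of $P$ with respect to $\rho$ satisfies $\int(p-1)^2d\rho\le\sqrt e-1$. If $\int v\,d\rho=0$, it follows that $(Pv)^2\le(\sqrt e-1)\int v^2d\rho$. Averaging the first inequality of (5.5) now gives
$$\operatorname{Var}_\rho(v)\le\frac{2L^2}{2-\sqrt e}\int|\nabla v|^2d\rho .\tag{5.7}$$

The operator $P:L^1(\rho)\to L^1(\bar\mu_t)$ has norm one. By the Riesz–Thorin theorem,
$$\|Pw\|_{L^{1/(1-\vartheta)}(\bar\mu_t)}\le e^{\vartheta/4}\,\|w\|_{L^{1/(1-\vartheta/2)}(\rho)},\qquad0\le\vartheta<1 .$$
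For $w>0$ with $\int w\,d\rho=1$, equality holds at $\vartheta=0$. Differentiating there yields
$$\operatorname{Ent}_{\bar\mu_t}(Pw)\le\tfrac12\operatorname{Ent}_\rho(w)+\tfrac14 .$$
Averaging the second inequality of (5.5) gives
$$\operatorname{Ent}_\rho(v^2)\le4L^2\int|\nabla v|^2d\rho+\operatorname{Ent}_{\bar\mu_t}\big(P(v^2)\big).$$
Combining the last two inequalities, we obtain
$$\operatorname{Ent}_\rho(v^2)\le8L^2\int|\nabla v|^2d\rho+\tfrac12\int v^2d\rho .$$
By (5.1) and (5.7), this improves to $\operatorname{Ent}_\rho(v^2)\le CL^2\int|\nabla v|^2d\rho$. By (5.6) and the Holley–Stroock perturbation lemma [BGL, §5.1], the same inequality holds for $\bar\mu_s$ with a larger constant. This is (5.4). ∎

A convergent solution has bounded diameter, so Theorem D follows.

## References

[BGL] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

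[BKN] S. Bando, A. Kasue and H. Nakajima, *On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth*, Invent. Math. 97 (1989).

[BS] B. Brienza and J. Streets, *Hermitian curvature flow and HKT geometry*, arXiv:2608.14358.

[Cao] H.-D. Cao, *Deformation of Kähler metrics to Kähler–Einstein metrics on compact Kähler manifolds*, Invent. Math. 81 (1985).

[CCN] H.-B. Chen, S. Chewi and J. Niles-Weed, *Dimension-free log-Sobolev inequalities for mixture distributions*, J. Funct. Anal. 281 (2021).

[Che] G. Chen, *Shi-type estimates and finite time singularities of flows of $\mathrm G_2$ structures*, arXiv:1703.08526.

[Dwi] S. Dwivedi, *Ricci-harmonic flow of $\mathrm G_2$ and Spin(7)-structures*, arXiv:2601.05210.

[ES] J. Eells and S. Salamon, *Twistorial construction of harmonic maps of surfaces into four-manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

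[FFLMS] D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. Sá Earp, *Flows of geometric structures II*, arXiv:2607.23231.

[FLMS] D. Fadel, E. Loubeau, A. J. Moreno and H. N. Sá Earp, *Flows of geometric structures*, J. Reine Angew. Math. 817 (2024).

[FS] U. Fowdar and H. N. Sá Earp, *Flows of SU(2)-structures*, arXiv:2407.03127.

[FY] J. Fine and C. Yao, *Hypersymplectic 4-manifolds, the $\mathrm G_2$-Laplacian flow and extension assuming bounded scalar curvature*, Duke Math. J. 167 (2018).

[Ham] R. S. Hamilton, *The formation of singularities in the Ricci flow*, Surveys in Differential Geometry II, 1995.

[HWY] H. Huang, Y. Wang and C. Yao, *Cohomogeneity-one $\mathrm G_2$-Laplacian flow on the 7-torus*, J. London Math. Soc. 98 (2018).

[Kro] P. B. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients* and *A Torelli-type theorem for gravitational instantons*, J. Differential Geom. 29 (1989).

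[KS] E. Kopfer and K.-T. Sturm, *Functional inequalities for the heat flow on time-dependent metric measure spaces*, J. London Math. Soc. 104 (2021).

[LW] J. D. Lotay and Y. Wei, *Stability of torsion-free $\mathrm G_2$ structures along the Laplacian flow*, J. Differential Geom. 111 (2019).

[Mül] R. Müller, *Ricci flow coupled with harmonic map flow*, Ann. Sci. Éc. Norm. Supér. 45 (2012).

[OAI] OpenAI, *Bounded scalar curvature and smooth extension of four-dimensional Ricci flow*, preprint, github.com/openai/math, 2026.

[Per] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[Sim1] J. Simons, *On the transitivity of holonomy systems*, Ann. of Math. 76 (1962).

[Sim2] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968).

[SU] J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981).

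[Wan] F.-Y. Wang, *Logarithmic Sobolev inequalities on noncompact Riemannian manifolds*, Probab. Theory Related Fields 109 (1997).

[WW] H. Weiss and F. Witt, *A heat flow for special metrics*, Adv. Math. 231 (2012).
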